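\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Graph Limits of Herglotz Matrices]{On Graph Limits and the Support
Theorem for Matrix-Valued Herglotz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30E20, 47A10; Secondary 47A06, 47A56.}

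\begin{abstract}
We give a short proof of the theorem of Gesztesy and Tsekanovskii that
$J$-unitary linear fractional transformations of a Herglotz matrix
preserve the minimal support and the multiplicity of the absolutely
continuous part of its measure, as well as discreteness of the measure.
The idea is to pass to the real axis with the graph of the matrix instead
of the matrix itself. The graph limit is defined at every real point, and
the rank of a fixed Hermitian form on it is invariant by construction.
This removes the block matrix calculations and the analysis of the
denominator at the boundary. It also produces one minimal support that
serves all the transforms at once.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A change of self-adjoint boundary condition in a Hamiltonian system acts
on its Weyl--Titchmarsh matrix by a linear fractional transformation. To
ask which spectral properties survive the change is therefore to ask a
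question about \emph{Herglotz matrices}, that is, analytic maps
$M:\bbC_+\to M_n(\bbC)$ on the open upper half-plane with
$\Im(M)=(M-M^*)/(2i)\geq 0$. Such a map has a unique representation
\begin{equation}\label{1.1}
M(z)=C+Dz+\int_\bbR d\Omega(\lambda)
\Big(\frac{1}{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big),
\end{equation}
where $C=C^*$, $D\geq0$, and $\Omega$ is a nonnegative matrix-valued
measure with $\int_\bbR(1+\lambda^2)^{-1}d\tr\Omega(\lambda)<\infty$. The
transformations in question are
\begin{equation}\label{1.2}
M_A(z)=(A_{2,1}+A_{2,2}M(z))(A_{1,1}+A_{1,2}M(z))^{-1},
\end{equation}
where $A=(A_{p,q})_{1\leq p,q\leq2}$ belongs to the group
\begin{equation}\label{1.3}
\calA_{2n}=\{A\in M_{2n}(\bbC)\,|\,A^*JA=J\},\qquad
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
We call $A\in\calA_{2n}$ \emph{admissible} (for $M$) if the denominator
$Q(z)=A_{1,1}+A_{1,2}M(z)$ is invertible for all $z\in\bbC_+$, so that
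$M_A$ is defined. Its measure is denoted by $\Omega_A$.

For $n=1$, the invariance of the minimal support of the absolutely
continuous part $\Omega_{A,ac}$ is due to Aronszajn \cite{Ar57} and
Donoghue \cite{Do65}, and a description of this support in terms of the
whole family $\{M_A\}$ appears in Gilbert and Pearson \cite{GP87}.
Gesztesy and Tsekanovskii \cite[Theorem~6.6]{GT00} extended both results
to all $n$, with multiplicities, and showed that discreteness of
$\Omega_A$ is invariant too. Their theorem is the one we reprove.

The proofs known to us take boundary values in the congruence
\begin{equation}\label{1.4}
\Im(M_A(z))=(Q(z)^{-1})^*\Im(M(z))\,Q(z)^{-1},
\end{equation}
and so have to control $Q^{-1}$ at the real axis. In \cite{GT00} this is
done by expanding \eqref{1.3} into block relations and deriving from them
a formula for $Q^{-1}$, the inverse transformation, and a second
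congruence. Two opposite inclusions then follow, each off a null set that
depends on $A$. The most economical treatment we know is that of Liaw and
Treil \cite{LT20}, which follows ideas going back to Kuroda \cite{Ku63}.
It concerns the subfamily $M(I_n+\Gamma M)^{-1}$, $\Gamma=\Gamma^*$, and
likewise starts from \eqref{1.4} and an explicit inverse of $Q$. For
operator-valued functions, see Malamud and Neidhardt \cite{MN11}.

Our proof does not consider the boundary behavior of $Q$ at all. On
graphs, \eqref{1.2} is just the linear map $A$, and a linear isomorphism
commutes with limits. So the limit of the graphs of $M(\lambda+i\varepsilon)$
is carried by $A$ onto the corresponding limit for $M_A$, whether or not
either matrix converges. The rank $d_M(\lambda)$ of the form defined by
$J$ on this limit is then independent of $A$ at \emph{every} real
$\lambda$. Both assertions about supports are read off from this one
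function, and none of the identities listed above is needed.

The two tools are classical. For the action of linear fractional maps on
subspaces, which is the coordinate-free content of \eqref{1.4}, see
\cite{KS74} and \cite[Sect.~2.5]{SB07}. For graph limits see
\cite[Sect.~VIII.7]{RS80} and \cite[Ch.~1]{BHS20}; relation-valued limits
of Weyl functions at the ends of a spectral gap are used in \cite{DM91}.
We have not found the invariant $d_M$, or this use of it, in the
literature. For discreteness we keep the idea of \cite{GT00}, namely
meromorphic continuation.

Section~\ref{s2} fixes notation and derives the facts about Herglotz
matrices that we need from two textbook results on scalar functions.
Section~\ref{s3} introduces $d_M$, proves the support theorem
(Theorem~\ref{t3.3}), and closes with an example. No result of
\cite{GT00} is used.

\section{Basic Facts on Herglotz Matrices}\label{s2}

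Scalar products are linear in the second factor, and $|\cdot|$ denotes
Lebesgue measure. The null sets of a nonnegative matrix-valued measure
are those of its trace, completed as usual. Two measures are equivalent,
written $\sim$, if they have the same null sets. A measure is
\emph{discrete} if it is concentrated on a set without finite
accumulation points.

For a Herglotz matrix $M$, let $N_M$ be the set of $\lambda\in\bbR$ at
which
$M(\lambda+i0)=\lim_{\varepsilon\downarrow0}M(\lambda+i\varepsilon)$ fails
to exist in $M_n(\bbC)$. As in \cite{GT00}, put
\begin{equation}\label{2.1}
S_{\Omega_{ac},r}=\{\lambda\in\bbR\setminus N_M\,|\,
\rank\Im(M(\lambda+i0))=r\},\qquad
S_{\Omega_{ac}}=\bigcup_{r=1}^nS_{\Omega_{ac},r}.
\end{equation}
The classes $\calE_r(\Omega_{ac})$ and $\calE(\Omega_{ac})$ consist of the
sets that differ from $S_{\Omega_{ac},r}$ and $S_{\Omega_{ac}}$,
respectively, by a Lebesgue null set. Such a difference is automatically
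$\Omega_{ac}$-null, so these are the classes of \cite{GT00}.

Besides the representation \eqref{1.1}, we quote only the following.

\begin{theorem}[{\cite[Chs.~II, IV]{Do74}, \cite[Sect.~3.4]{Te14}}]
\label{t2.1}
Let $m:\bbC_+\to\bbC$ be analytic with $\Im(m)\geq0$, and let $\omega$ be
its measure.

\noindent (i) (Fatou). For a.e.~$\lambda\in\bbR$,
$\Im(m(\lambda+i\varepsilon))$ converges as $\varepsilon\downarrow0$ to
the finite value $\pi\,(d\omega_{ac}/d\lambda)(\lambda)$.

\noindent (ii) (Stieltjes). For real $\lambda_1<\lambda_2$,
\[
\tfrac12\omega(\{\lambda_1,\lambda_2\})+\omega((\lambda_1,\lambda_2))
=\pi^{-1}\lim_{\varepsilon\downarrow0}\int_{\lambda_1}^{\lambda_2}
d\lambda\,\Im(m(\lambda+i\varepsilon)).
\]
\end{theorem}

The next lemma is standard; we include its proof for completeness.

\begin{lemma}\label{l2.2}
Let $M$ be a Herglotz matrix with measure $\Omega$.

\noindent (i). $|N_M|=0$, and a set $X\subseteq\bbR$ is
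$\Omega_{ac}$-null if and only if $|X\cap S_{\Omega_{ac}}|=0$. Thus
$\calE(\Omega_{ac})$ is the class of minimal supports of $\Omega_{ac}$.

\noindent (ii). $\Omega$ is discrete if and only if $\Omega_{ac}=0$ and
$M$ has a meromorphic continuation to $\bbC$.
\end{lemma}

\begin{proof}
(i). For $x\in\bbC^n$, the function $m=(x,Mx)$ satisfies the hypothesis
of Theorem~\ref{t2.1}. So do $f=(m+i)^{1/2}$ and $if$, since the principal
root takes its values in the first quadrant. Hence $\Im(f)$, $\Re(f)$, and
$m=f^2-i$ have finite normal limits a.e., and polarization gives
$|N_M|=0$. Theorem~\ref{t2.1}\,(i), applied to $\tr M$, shows that
$\tr\Omega_{ac}$ has density $\pi^{-1}\tr\Im(M(\lambda+i0))$. Off $N_M$,
this density is positive precisely on $S_{\Omega_{ac}}$.

(ii). If $\Omega$ is discrete, then $\Omega_{ac}=0$ and the right-hand side
of \eqref{1.1} is meromorphic in $\bbC$. Conversely, assume these two
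properties. On a compact interval free of poles,
$\tr\Im(M(\lambda+i\varepsilon))$ converges uniformly as
$\varepsilon\downarrow0$, and the limit vanishes a.e.~because
$\Omega_{ac}=0$. By Theorem~\ref{t2.1}\,(ii) the interval has
$\Omega$-measure zero. So $\Omega$ is concentrated on the real poles.
\end{proof}

\section{Graph Limits and the Support Theorem}\label{s3}

Equip $\bbC^{2n}=\bbC^n\oplus\bbC^n$ with the Hermitian form
$[u,v]=\frac{i}{2}(u,Jv)$. By \eqref{1.3}, every $A\in\calA_{2n}$ is
invertible and preserves this form. On the graph
$G(X)=\{x\oplus Xx\,|\,x\in\bbC^n\}$ of a matrix $X\in M_n(\bbC)$, the form
is
\begin{equation}\label{3.1}
[x\oplus Xx,\,y\oplus Xy]=(x,\Im(X)y).
\end{equation}
Moreover, $A$ sends $x\oplus Xx$ to
$(A_{1,1}+A_{1,2}X)x\oplus(A_{2,1}+A_{2,2}X)x$. Thus $AG(X)$ is a graph
$G(Y)$ precisely when $A_{1,1}+A_{1,2}X$ is invertible, and then
$Y=(A_{2,1}+A_{2,2}X)(A_{1,1}+A_{1,2}X)^{-1}$. For admissible $A$, the
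definition \eqref{1.2} therefore says that
\begin{equation}\label{3.2}
G(M_A(z))=A\,G(M(z)),\qquad z\in\bbC_+.
\end{equation}
In particular, the form is nonnegative on $G(M_A(z))$, so $M_A$ is a
Herglotz matrix.

\begin{definition}\label{d3.1}
For $\lambda\in\bbR$, the \emph{graph limit} $L_M(\lambda)$ is the linear
subspace of $\bbC^{2n}$ consisting of all limits
$\lim_{\varepsilon\downarrow0}u_\varepsilon$ of convergent families
$u_\varepsilon\in G(M(\lambda+i\varepsilon))$, $\varepsilon>0$. We denote by
$d_M(\lambda)$ the rank of the restriction of $[\,\cdot\,,\cdot\,]$ to
$L_M(\lambda)$.
\end{definition}

The definition assumes no convergence of $M(\lambda+i\varepsilon)$. The
space $L_M(\lambda)$ need not be a graph, and it may be $\{0\}$.

\begin{lemma}\label{l3.2}
Let $M$ be a Herglotz matrix and $\lambda\in\bbR$.

\noindent (i). $d_{M_A}(\lambda)=d_M(\lambda)$ for every admissible $A$.

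\noindent (ii). If $\lambda\notin N_M$, then
$d_M(\lambda)=\rank\Im(M(\lambda+i0))$.

\noindent (iii). If $\Im(M(\lambda+i\varepsilon))\to0$ as
$\varepsilon\downarrow0$, then $d_M(\lambda)=0$.
\end{lemma}

\begin{proof}
(i). Since $A$ and $A^{-1}$ are continuous, \eqref{3.2} gives
$L_{M_A}(\lambda)=AL_M(\lambda)$, and $A$ preserves the form.

(ii). Here $x_\varepsilon\oplus M(\lambda+i\varepsilon)x_\varepsilon$
converges exactly when $x_\varepsilon$ does. Hence
$L_M(\lambda)=G(M(\lambda+i0))$, and \eqref{3.1} applies.

(iii). Let $u,v\in L_M(\lambda)$, and let $x_\varepsilon$, $y_\varepsilon$
be the first components of families converging to them. These are bounded
as $\varepsilon\downarrow0$, so by \eqref{3.1},
\[
[u,v]=\lim_{\varepsilon\downarrow0}\,
(x_\varepsilon,\Im(M(\lambda+i\varepsilon))y_\varepsilon)=0.\qedhere
\]
\end{proof}

We can now prove \cite[Theorem~6.6]{GT00}. The pointwise relations
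\eqref{3.3} and \eqref{3.5} are additions to the original statement.

\begin{theorem}\label{t3.3}
Let $M$ be an $n\times n$ Herglotz matrix with measure $\Omega$. Put
$T_r=\{\lambda\in\bbR\,|\,d_M(\lambda)=r\}$ and
$T=\{\lambda\in\bbR\,|\,d_M(\lambda)>0\}$.

\noindent (i). For every admissible $A\in\calA_{2n}$ and $1\leq r\leq n$,
\begin{equation}\label{3.3}
S_{\Omega_{A,ac},r}=T_r\setminus N_{M_A},\qquad
S_{\Omega_{A,ac}}=T\setminus N_{M_A}.
\end{equation}
Consequently,
\begin{equation}\label{3.4}
\calE_r(\Omega_{A,ac})=\calE_r(\Omega_{ac}),\qquad
\calE(\Omega_{A,ac})=\calE(\Omega_{ac}),\qquad
\Omega_{A,ac}\sim\Omega_{ac}.
\end{equation}

\noindent (ii). If $\Omega_B$ is discrete for one admissible $B$, then
$\Omega_A$ is discrete for every admissible $A$.

\noindent (iii). Let $S$ be the set of $\lambda\in\bbR$ such that no
admissible $A$ satisfies
$\lim_{\varepsilon\downarrow0}\Im(M_A(\lambda+i\varepsilon))=0$. Then
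\begin{equation}\label{3.5}
T\subseteq S\subseteq T\cup N_M,
\end{equation}
and hence $S\in\calE(\Omega_{ac})$.
\end{theorem}

\begin{proof}
(i). Off $N_{M_A}$, Lemma~\ref{l3.2}\,(i),\,(ii) give
$\rank\Im(M_A(\lambda+i0))=d_M(\lambda)$, which is \eqref{3.3}. Since
$|N_{M_A}|=0$, the classes $\calE_r(\Omega_{A,ac})$ and
$\calE(\Omega_{A,ac})$ are those of $T_r$ and $T$, and by
Lemma~\ref{l2.2}\,(i) a set $X$ is $\Omega_{A,ac}$-null if and only if
$|X\cap T|=0$. None of this depends on $A$, and $A=I_{2n}$ gives $M_A=M$.

(ii). Let $K=AB^{-1}$. By \eqref{3.2}, $G(M_A(z))=K\,G(M_B(z))$, that is,
\[
M_A=(K_{2,1}+K_{2,2}M_B)(K_{1,1}+K_{1,2}M_B)^{-1}\quad\text{on }\bbC_+.
\]
By Lemma~\ref{l2.2}\,(ii), $M_B$ continues meromorphically to $\bbC$, and
by Cramer's rule so does $M_A$. Also $\Omega_{A,ac}\sim\Omega_{B,ac}=0$ by
(i). Lemma~\ref{l2.2}\,(ii) now shows that $\Omega_A$ is discrete.

(iii). If $\lambda\in T$, then $d_{M_A}(\lambda)>0$ for every admissible
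$A$, so $\lambda\in S$ by Lemma~\ref{l3.2}\,(iii). If
$\lambda\notin T\cup N_M$, then $\Im(M(\lambda+i0))=0$ by
Lemma~\ref{l3.2}\,(ii), and $A=I_{2n}$ shows that $\lambda\notin S$. This
proves \eqref{3.5}. Finally, $T\in\calE(\Omega_{ac})$ and $|N_M|=0$.
\end{proof}

\begin{remark}\label{r3.4}
In the definition of $S$ one may also require $M_A(\lambda+i0)$ itself to
exist. The proof of \eqref{3.5} covers this reading without change.
\end{remark}

\begin{remark}\label{r3.5}
Let $n=1$ and $\lambda\in T$. Then $L_M(\lambda)$ contains a vector
$x\oplus y$ with $\Im(\overline xy)\neq0$, so $x\neq0$ and
$M(\lambda+i0)=y/x$. Hence $T=S_{\Omega_{ac}}$ is the classical
Aronszajn--Donoghue support, which is invariant point by point. For $n>1$
the set $S_{\Omega_{ac}}$ loses this property, while $T$ keeps it.
\end{remark}

The following example shows how the loss occurs.

\begin{example}\label{e3.6}
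Let $M(z)=\diag(i,z)$, so that $S_{\Omega_{ac}}=T_1=\bbR$. For $t\in\bbR$,
the matrix
\[
A(t)=\begin{pmatrix}tI_2&-I_2\\ I_2&0\end{pmatrix}\in\calA_4
\]
is admissible, with $M_{A(t)}(z)=\diag((t-i)^{-1},(t-z)^{-1})$. Thus
$S_{\Omega_{A(t),ac}}=\bbR\setminus\{t\}$, and the exceptional sets
$N_{M_{A(t)}}=\{t\}$ together cover the real line. The graph limit is
unaffected by the pole: $L_{M_{A(t)}}(t)$ consists of the vectors
$u=((t-i)x_1,0,x_1,x_2)$ with $x_1,x_2\in\bbC$, and $[u,u]=|x_1|^2$ has
rank one.
\end{example}

\begin{remark}\label{r3.7}
The proof of part (iii) in the arXiv version of \cite{GT00} treats
$\Im(M(\lambda+i0))$ as positive definite on $S_{\Omega_{ac}}$ and infers
that $Q(\lambda+i0)$ is invertible there for all $A$. By
Example~\ref{e3.6}, this step can fail where the rank is less than $n$.
The assertion itself is correct, and the proof above treats all ranks
alike.
\end{remark}

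\end{document}
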